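# Weierstrass points of general curves in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Eisenbud and J. Harris showed in [4] that the $g^3-g$ Weierstrass points of a general complex curve of genus $g$ are permuted by the full symmetric group. This leaves a question, taken up for plane quartics by R. Oyono and C. Ritzenthaler in [9]: *How many Weierstrass points does a general curve have in characteristic $p$, and what is their Galois group?* We settle it for every $g\ge3$ and every $p$. If $q$ is the largest power of $p$ dividing $g$, there are $(g^3-g)/q$ Weierstrass points, each of weight $q$ and with gaps $1,\dots,g-1,g+1$. Their Galois group is the full symmetric group, with one exception: for the 24 flexes of a quartic in characteristic 2 it is the alternating group.

## 1. Weierstrass points in generic smoothings

Fix an algebraically closed field $k$ of characteristic $p\ge0$ and an integer $g\ge3$. Let $q$ be the largest power of $p$ dividing $g$, with $q:=1$ if $p=0$. Put
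$$m:=g/q,\qquad N:=m(g^2-1).$$
All fields below contain $k$. We write $\operatorname{Gal}(F):=\operatorname{Aut}(\overline F/F)$.

Consider a $g$-dimensional space of sections of a line bundle on a smooth curve, with a basis given locally by functions $f_1,\dots,f_g$. Its *Wronskian* is $\det(D^{(i)}f_j)$, where $D^{(0)},\dots,D^{(g-1)}$ are the Hasse derivatives in a local parameter (see [10]). A smooth curve of genus $g$ is *classical* if the Wronskian of its canonical system is non-zero. The zeros of this Wronskian are then the *Weierstrass points*. Their multiplicities, or *weights*, add up to $g^3-g$.

Let $K$ be the function field of the moduli space $M_g$ over $k$, which is irreducible by [2]. Let $W$ be the set of geometric Weierstrass points of the generic curve, and $G$ the group of permutations of $W$ induced by $\operatorname{Gal}(K)$.

**Lemma 1.** *Over an algebraically closed field, every zero of a non-zero Wronskian of $g$ sections has multiplicity divisible by $q$.*

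*Proof.* Let $f$ be a power series in one variable. Then $\sum_{i<g}D^{(i)}f(z)(y-z)^i$ is the remainder of the Weierstrass division of $f(y)$ by $(y-z)^g=(y^q-z^q)^m$. So its coordinates in the basis $1,y,\dots,y^{g-1}$ are power series in $z^q$. This basis differs from the basis of powers of $y-z$ by a unipotent matrix. Hence the Wronskian is a power series in $z^q$. ∎

Let $R$ be a complete discrete valuation ring with fraction field $F$. Let $\mathcal X/R$ be a stable curve of genus $g$ with smooth generic fiber $X$. Consider a node with completed local ring $R[[u,v]]/(uv-t)$, where $t$ is a uniformizer of $R$, and normalize $\operatorname{val}(t)=1$. The points of $X(\overline F)$ specializing to the node correspond to the values $u\in\overline F$ with $0<\operatorname{val}(u)<1$.

Each section of the dualizing sheaf has an expansion
$$\Big(\sum_{n\ge0}\alpha_nu^n+\sum_{n\ge1}\beta_nv^n\Big)\frac{du}u .$$
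View the $\alpha_n$ and $\beta_n$ as linear forms on $H^0(\omega_{\mathcal X/R})$. Fix a basis of this module, and put
$$\tau_l:=\det(\beta_l,\dots,\beta_1,\alpha_0,\dots,\alpha_{g-1-l})\in R\qquad(0\le l\le g-1).$$

**Lemma 2.** *Let $h\in\{0,1,2\}$ and $l_0:=\min(h,1)$. Assume that the $\alpha_n$ span, modulo $t$, a space of dimension at most $g-h$, and that*
$$\operatorname{val}(\tau_l)=\max(h-l,0)\quad\text{for }l_0\le l\le g-1.\tag{1}$$
*Then $X$ is classical, and the Weierstrass points specializing to the node have weight $q$. The function $\operatorname{val}(u)$ separates them into sets $B_l$ of $m$ points each, for $l_0<l\le g-1$. As a $\operatorname{Gal}(F)$-set, $B_l$ is isomorphic to the set of roots of*
$$Y^m=-t^l\tau_l/\tau_{l-1}.\tag{2}$$

*Proof.* Substitute $v=t/u$ to write the basis as Laurent series in $u$. For a set $J$ of $g$ integers, let $P_J$ be the corresponding minor of the matrix of coefficients. Up to a power of $u$, the Wronskian is
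$$\sum_Jd_JP_J\,u^{\sum_{n\in J}n},\qquad d_J:=\det\binom ni_{n\in J,\ 0\le i<g}.$$
Here $d_J$ is an integer, equal to 1 when $J$ consists of consecutive integers.

Fix $s=\operatorname{val}(u)$ with $0<s<1$. If $J$ has exactly $l$ negative elements, the hypothesis on the $\alpha_n$ shows that its term has valuation at least
$$\max(h-l,0)+s\sum_{n\in J,\,n\ge0}n+(1-s)\sum_{n\in J,\,n<0}|n|.$$
For fixed $l$, this bound has its unique minimum at $J_l:=\{-l,\dots,g-1-l\}$. By (1), the term of $J_l$ attains the bound for $l_0\le l\le g-1$. The bound for $J_g$ exceeds that for $J_{g-1}$. If $h\ge1$, the bound for $J_0$ exceeds that for $J_1$. So, for every $s$, the terms of least valuation are among those of
$$u^{g(g-1)/2}\sum_{l=l_0}^{g-1}t^{l(l+1)/2}\,\tau_l\,u^{-gl}.$$

The right side of (2) has valuation $l-1$ if $l\le h$, and $l$ otherwise. For $l_0<l\le g-1$ these numbers are strictly increasing and lie strictly between $0$ and $g$. The Newton polygon therefore gives $g$ zeros for each such $l$, counted with multiplicity, and no others. More precisely, for each root $Y$ of (2), the zeros at which $u^q/Y$ reduces to 1 have total multiplicity $q$. By Lemma 1 there is just one such zero. The resulting bijection is Galois equivariant. ∎

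The next lemma concerns the polynomials that will appear as limits of Wronskians. Let $\Omega$ be an algebraically closed field. Let $\delta\ge3$, and let $b_1,\dots,b_\delta\in\Omega$ be algebraically independent over $k$. Let $h\in\{1,2\}$, and assume $m>1$ if $h=2$. Given indeterminates $c_1,\dots,c_\delta$ and constants $\gamma_I\in\Omega^*$, put
$$\Psi(y):=\sum_{|I|=h}\gamma_I\prod_{i\in I}c_i\prod_{j\notin I}(y-b_j)^m,\tag{3}$$
where $I$ runs through subsets of $\{1,\dots,\delta\}$. This polynomial has degree $m(\delta-h)$ and vanishes at no $b_i$. Write $\Omega(c^{1/m})$ for $\Omega(c_1^{1/m},\dots,c_\delta^{1/m})$.

**Lemma 3.** *The polynomial $\Psi$ is separable. Moreover:*

(a) *If $h=1$, its Galois group is doubly transitive over $\Omega(c)$ and transitive over $\Omega(c^{1/m})$.*

(b) *If $h=1$ and $p\ne2$, its Galois group over $\Omega(c^{1/m})$ contains an odd permutation.*

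(c) *If $p=2$ and $(-1)^hm\equiv3\pmod4$, its Galois group over $\Omega(c)$ contains an odd permutation.*

*Proof.* Let $A:=\mathbb A^1-\{b_1,b_2,b_3\}$. For each integer $\nu\ne0$, the map
$$A\to\mathbb P^2,\qquad y\mapsto\big((y-b_1)^\nu:(y-b_2)^\nu:(y-b_3)^\nu\big)\tag{4}$$
identifies only finitely many pairs $y\neq y'$, all defined over $\Omega$. Indeed, for such a pair, a scalar multiple of the Möbius transformation $b\mapsto(y'-b)/(y-b)$ takes $b_1,b_2,b_3$ to $\nu$-th roots of unity. There are finitely many such transformations, and each determines its pole $y$ and its zero $y'$.

We first degenerate $\Psi$. Put $c_j=\varepsilon c_j'$ for $j>3$. This embeds $\Omega(c)$ in $L((\varepsilon))$, where $L:=\Omega(c_1,c_2,c_3,c'_4,\dots,c'_\delta)$. Modulo $\varepsilon$ we have
$$\Psi\equiv\Psi_0\prod_{j>3}(y-b_j)^m,$$
where $\Psi_0$ is the polynomial (3) formed with the indices $1,2,3$ only. For $j>3$ we have $\Psi_0(b_j)\ne0$, while $\Psi(b_j)$ has order 1 in $\varepsilon$. So $\Psi$ has $m$ distinct roots reducing to $b_j$. They are permuted like the roots of $Y^m=\lambda_j\varepsilon$, for some $\lambda_j\in L^*$. If $h=1$, then $\lambda_j$ is a constant multiple of $c'_j/\Psi_0(b_j)$. The remaining roots of $\Psi$ reduce to those of $\Psi_0$.

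Put $\mu:=(-1)^hm$, so $\mu\neq 1$ and $\mu$ is invertible in $k$. Up to a factor invertible on $A$, the polynomial $\Psi_0$ is
$$f_e(y):=\sum_{i=1}^3e_i(y-b_i)^\mu .$$
Here $e_i=\gamma_ic_i$ if $h=1$, and $e_1=\gamma_{23}c_2c_3$, and so on, if $h=2$. In both cases $L$ is purely transcendental over the function field of the plane $\mathbb P^2$ with coordinates $e$.

Let $U\subseteq\mathbb P^2$ be the open set where $\Psi_0$ keeps its degree and vanishes at none of $b_1,b_2,b_3$. Let $Z\subseteq U\times A$ be given by $f_e(y)=0$. Then $Z$ is finite and flat over $U$. It is smooth, being open in a $\mathbb P^1$-bundle over $A$. Solving the linear equations $f_e(y)=f_e'(y)=0$, we find that its ramification scheme is the part over $U$ of the graph of
$$e_i(y)=d_i(y-b_i)^{1-\mu},\qquad(d_1,d_2,d_3):=(b_2-b_3,\ b_3-b_1,\ b_1-b_2).$$
By (4), this map is generically injective. Let $\Gamma$ be the closure of its image. The curve $\Gamma$ meets $U$, because the ratios $e_i(y)/e_j(y)$ are non-constant and $\sum e_i(y)$ is a non-zero function of the independent variables $y,b_1,b_2,b_3$. As $Z\to U$ is étale off $\Gamma$, both $\Psi_0$ and $\Psi$ are separable.

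For (a), rescale the $c_i$ so that the roots of $\Psi$ are the solutions of $\sum c_i(y-b_i)^{-m}=0$. By (4), two distinct values $y,y'$ impose independent linear conditions on $c$, except for finitely many pairs. So just one component of the variety of triples $(c,y,y')$ dominates the space of the $c$. This is double transitivity. Next, the substitution $c_i^{1/m}=(y-b_i)x_i$ turns the equation into $\sum x_i^m=0$. This hypersurface is irreducible, since $\delta\ge3$ and $m$ is invertible in $k$. Transitivity over $\Omega(c^{1/m})$ follows.

For (b), the divisor on $U$ of the discriminant of $\Psi_0$ is the direct image of the ramification scheme. That scheme is reduced and maps generically injectively to $\Gamma$. So the order of the discriminant along $\Gamma$ is 1 or a power of $p$, hence odd.

Let $L'$ be obtained from $L$ by adjoining $m$-th roots of $c_1,c_2,c_3$ and of all the $c'_j$ and $\lambda_j$. For $j>3$, the linear form $\Psi_0(b_j)$ does not vanish on $\Gamma$, because $b_j$ is transcendental over $k(b_1,b_2,b_3)$. So $L'/L$ is unramified along $\Gamma$, and the discriminant is not a square in $L'$. Over $L'((\varepsilon^{1/m}))$, the roots of $\Psi$ reducing to the $b_j$ are rational, and the others undergo an odd permutation. This field contains $\Omega(c^{1/m})$, which gives (b).

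For (c), note that $\binom\mu2$ is odd. At $e=e(y)$ we have
$$D^{(2)}f_e(y)=\binom\mu2\sum_i\frac{d_i}{y-b_i},$$
which is non-zero for general $y$. So, at a general point of $\Gamma$, the polynomial $\Psi_0$ has one double root and all its other roots are simple. Over the completed local ring of $U$ at that point, $\Psi_0$ is a product of linear factors and one quadratic factor. The latter is irreducible because $Z$ is smooth. Hence the Galois group of $\Psi_0$ over $L$ contains a transposition. Lift it to $\operatorname{Gal}(L((\varepsilon)))$. The lift acts on the roots reducing to each $b_j$ with order dividing the odd number $m$. So it is an odd permutation of the roots of $\Psi$. ∎

Let $X_0$ be a stable curve of genus $g$ over a field $\kappa$. Its universal deformation has base $\kappa[[s_1,\dots,s_{3g-3}]]$, by [2]. Substitute $s_j=\xi_jt$, where the $\xi_j$ are indeterminates. We call the resulting curve over $\kappa(\xi)[[t]]$ the *generic smoothing* of $X_0$. Let $X$ be its fiber over $F:=\kappa(\xi)((t))$. Since the substitution is injective, $X$ is obtained from the generic curve by a field extension $K\subseteq F$. So we may identify its Weierstrass points with $W$, and $\operatorname{Gal}(F)$ acts on them through a subgroup of $G$.

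We use the following curves $X_0$. Let $h\in\{0,1,2\}$ and $\delta:=g+1-h$. If $h=2$, assume $g\ge4$ and $m>1$. Fix a smooth curve $C$ of genus $h$ over $k$, ordinary if $p>0$. Let $\kappa_0$ be the function field of $(\mathbb P^1\times C)^\delta$, with generic point $(a_i,Q_i)_{i\le\delta}$, and let $\kappa$ be its subfield of symmetric functions. Glue $\mathbb P^1$ to $C$ by identifying $a_i$ with $Q_i$ for each $i$. The result is a stable curve $X_0$ of genus $g$ over $\kappa$, and $\operatorname{Gal}(F)$ permutes its nodes transitively.

After extending $\kappa$ to $\kappa_0$, the $i$-th node has an equation $u_iv_i=t_i$ in the universal deformation, and the $t_i$ are part of a regular system of parameters. We may assume that $u_i$ restricts to $z-a_i$, where $z$ is the coordinate of $\mathbb P^1$, and that $v_i$ restricts to a local parameter at $Q_i$ defined over $k(C^\delta)$. If $h=1$, take the latter to be a translate of a fixed local parameter.

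In the generic smoothing, $t_i=c_it+\cdots$, where $c_1,\dots,c_\delta$ are independent linear forms in $\xi$ over $\kappa_0$. Put
$$F_0:=\kappa_0(\xi)((t)),\qquad\Omega:=\overline{\kappa_0},\qquad b_i:=a_i^q.$$
The field $\Omega(\xi)$ is purely transcendental over $\Omega(c)$, so the remaining variables do not affect the Galois groups in Lemma 3.

**Theorem 4.** *Let $h\in\{1,2\}$. Then $X$ is classical and has $N$ Weierstrass points, all of weight $q$. They form disjoint $\operatorname{Gal}(F_0)$-sets $S$, $T$ and $B_{i,l}$, for $1\le i\le\delta$ and $2\le l\le g-1$, as follows.*

(a) *The points of $S$ specialize to $\mathbb P^1$ away from the nodes. The reduction of $z^q$ maps $S$ bijectively onto the roots of a polynomial of the form (3), with $\gamma_I\in\kappa_0^*$.*

(b) *Specialization maps $T$ bijectively onto the set of $x\in C(\Omega)$ with $h^0(K_C+\sum Q_i-gx)>0$. This set has $hgm$ elements.*

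(c) *The sets $B_{i,l}$ are those given by Lemma 2 at the $i$-th node. If $h=1$, then $B_{i,l}$ is isomorphic to the set of roots of $Y^m=\lambda_{i,l}t_i^l$ for some $\lambda_{i,l}\in\kappa_0^*$, and $\operatorname{Gal}(F_0)$ acts transitively on it.*

*Proof.* Let $\eta_1,\dots,\eta_h$ be a basis of $H^0(K_C)$, extended by zero to $X_0$. For $j<\delta$, let $\zeta_j$ be a section of $\omega_{X_0}$ equal on $\mathbb P^1$ to $dz/(z-a_\delta)-dz/(z-a_j)$. Choose its restriction to $C$ to be defined over $k(C^\delta)$. These $g$ sections form a basis, which we lift to the smoothing.

Consider first $\mathbb P^1$. The lift of $\eta_r$ is divisible by $t$ along $\mathbb P^1$. Substitute $v_i=t_i/u_i$ in its expansion at the $i$-th node. We see that the quotient by $t$ restricts to a differential with at most a double pole at $a_i$, the coefficient of $du_i/u_i^2$ being $c_i\beta_1^{(i)}(\eta_r)$. Put $\Pi:=\prod(z-a_i)$. Together with the $\zeta_j$, these differentials span
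$$V=\big\langle1,z,\dots,z^{g-h-1},\varphi_1,\dots,\varphi_h\big\rangle\frac{dz}{\Pi},\qquad\varphi_r:=\sum_i\frac{c_i\,\Pi'(a_i)\,\beta_1^{(i)}(\eta_r)}{z-a_i}.$$
This is an explicit case of the description of limit canonical systems as torus orbits in ([5], Thms. 2 and 3).

We have $D^{(n)}(z-a)^{-1}=(-1)^n(z-a)^{-n-1}$. By the Cauchy–Binet formula, the Wronskian of $V$ is, up to a non-zero constant,
$$\Pi^{-g}\sum_{|I|=h}\gamma_I\prod_{i\in I}\frac{c_i}{(z-a_i)^g}=\Pi^{-2g}\,\Psi(z^q).\tag{5}$$
If $h=1$, then $\gamma_i=\Pi'(a_i)\beta_1^{(i)}(\eta_1)\ne0$. If $h=2$, then $\gamma_{ij}$ is $\pm(a_i-a_j)\Pi'(a_i)\Pi'(a_j)$ times the determinant of $\beta_1^{(i)},\beta_1^{(j)}$ on $H^0(K_C)$. It is non-zero because $Q_i+Q_j$ is not canonical.

Thus $X$ is classical. By Lemma 3, the function (5) has $m(\delta-h)$ zeros in $\mathbb A^1$, each of multiplicity $q$. By Lemma 1, exactly one Weierstrass point specializes to each of them, and it has weight $q$. These points form $S$.

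Consider next the nodes. The $\alpha_n$ vanish on the $\eta_r$, so Lemma 2 will apply once we check (1). By symmetry we may take $i=\delta$. Put $w_j:=(a_j-a_\delta)^{-1}$, so that $\alpha_n(\zeta_j)=w_j^n$. Let $l\ge h$. Expanding $\tau_l$ along the rows $\alpha_1,\dots,\alpha_{g-1-l}$ gives, modulo $t$,
$$\overline\tau_l=\sum_{I}\pm\,\theta_I\,\det(w_j^n)_{j\notin I,\ 1\le n\le g-1-l}.\tag{6}$$
Here $j<\delta$, and $I$ runs through the subsets of $\{1,\dots,\delta-1\}$ with $l+1-h$ elements. The factor $\theta_I\in k(C^\delta)$ is the determinant of $\alpha_0,\beta_1,\dots,\beta_l$ on $H^0(K_C+Q_\delta+\sum_{j\in I}Q_j)$.

This determinant vanishes only if the class
$$K_C+\sum_{j\in I}Q_j-lQ_\delta,$$
of degree $h-1$, is effective. If $|I|\ge h$, the class is generic and so is not effective. Otherwise $h=l=2$, and it is not effective because $Q_\delta$ is not a Weierstrass point of $C$. Now the $w_j$ are algebraically independent over $k(C^\delta)$, and distinct $I$ contribute distinct monomials to (6). So $\overline\tau_l\ne0$.

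There remains $l=1$ when $h=2$. The reduction of $t_\delta\tau_1/t^2$ is the determinant of the first $g$ Laurent coefficients of a basis of $V$ at $a_\delta$, starting from the double pole. It is non-zero because (5) has a pole of order exactly $2g$ there. So $\operatorname{val}(\tau_1)=1$, and (1) holds.

Consider now $C$. Restriction identifies $H^0(\omega_{X_0})$ with $H^0(K_C+\sum Q_i)$. The class $K_C+\sum Q_i$ is generic of degree $g+h-1$. The zero set of its Wronskian is the set in (b), and it contains no $Q_i$ because $\overline\tau_{g-1}\neq0$.

If $h=1$, this set is a fiber of multiplication by $g$, so it has $gm$ points. If $h=2$, it is in bijection with the generic fiber of
$$C\times C\to\operatorname{Pic}^{g+1}(C),\qquad(x,x')\mapsto gx+x',$$
a map of degree $2g^2$. Since $C$ is ordinary, multiplication by $g$ on its Jacobian is the $q$-Frobenius followed by an étale isogeny. So the map factors through $C^{(q)}\times C$. The induced map is generically étale, because its differential along the first factor is non-zero and independent of $x'$, while the tangent direction along the second factor varies with $x'$. So the fiber has $2gm$ points.

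In both cases the Wronskian has degree $hg^2$ and $hgm$ distinct zeros. By Lemma 1, each has multiplicity $q$ and is the limit of exactly one Weierstrass point. These points form $T$. We have now found
$$m(\delta-h)+hgm+\delta(g-2)m=N$$
points of weight $q$. As $qN=g^3-g$, there are no others.

Finally, let $h=1$. The right side of (2) differs from $\lambda t_\delta^l$ by an $m$-th power, where $\lambda:=-\overline\tau_l/\overline\tau_{l-1}\in\kappa_0^*$. By Kummer theory, transitivity follows if some homomorphism $F_0^*\to\mathbb Z$ takes $\lambda t_\delta^l$ to 1.

To construct one, take the leading coefficient with respect to $t_\delta$. Then take the leading coefficient with respect to the variables $\xi,a_\delta,w$, in a lexicographic order with $w_{\delta-1}>\dots>w_1$. This gives a homomorphism $F_0^*\to k(C^\delta)^*$. By (6), it takes $\lambda t_\delta^l$ to $\pm\theta_{\{1,\dots,l\}}/\theta_{\{1,\dots,l-1\}}$.

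Away from the diagonals of $C^\delta$, the divisor of $\theta_{\{1,\dots,l\}}$ is the pullback of the origin of $\operatorname{Pic}^0(C)$ under the smooth map $Q\mapsto Q_1+\dots+Q_l-lQ_\delta$. For $l\ge2$ this is a reduced, irreducible divisor and is not a diagonal. The function $\theta_{\{1,\dots,l-1\}}$ is a unit at its generic point. Taking the order along this divisor gives the homomorphism we need. ∎

**Theorem 5.** *A general curve of genus $g$ over $k$ is classical and has exactly $(g^3-g)/q$ Weierstrass points. Each has weight $q$ and gap sequence $1,\dots,g-1,g+1$. The group $G$ is transitive.*

*Proof.* It suffices to treat the generic curve. Theorem 4 gives the number of points and their weights.

Take first $h=0$. Then $H^0(\omega_{X_0})$ restricts isomorphically to the complete system of degree $g-1$ on each of the two lines, and the Wronskian of that system has no zeros. So every point of $W$ specializes to one of the $g+1$ nodes. These are permuted transitively by $\operatorname{Gal}(F)$. Hence every $G$-orbit has cardinality divisible by $g+1$.

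Take now $h=1$. The set $S$ is a $\operatorname{Gal}(F)$-orbit by Lemma 3. The group $\operatorname{Gal}(F_0)$ is transitive on $T$, because the subvariety $gx\sim\sum Q_i$ of $C\times C^g$ is irreducible. By Theorem 4(c), each union $\bigcup_iB_{i,l}$ is a $\operatorname{Gal}(F)$-orbit. Thus
$$|S|=m(g-1),\ \text{ and }W-S\text{ consists of }g-1\text{ orbits of }\operatorname{Gal}(F)\text{, each of size }gm.\tag{7}$$
A $G$-orbit disjoint from $S$ would have $jgm$ elements, with $1\le j\le g-1$. This number is not divisible by $g+1$. So $G$ is transitive.

Still with $h=1$, the complete system on $C$ has vanishing orders $0,\dots,g-2,g$ at the limit of a point $P\in T$. By semicontinuity, the canonical orders at $P$ are at most these. They are not $0,\dots,g-1$, so they are equal to these. This gives the gap sequence at $P$, and by transitivity at every point of $W$. ∎

For $g=p=3$ we get 8 flexes of weight 3, a phenomenon noted in [9].

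## 2. The Galois group

**Lemma 6.** *The group $G$ contains the alternating group $A_N$.*

*Proof.* Use the generic smoothing with $h=1$. Let $J\subseteq G$ be the image of the Galois group of $\Omega(\xi,c^{1/m})((t^{1/m}))$. By Theorem 4, $J$ fixes every point outside $S$, and it acts on $S$ as the Galois group of $\Psi$ over $\Omega(c^{1/m})$. So $J$ is transitive on $S$, by Lemma 3(a).

Marggraff's theorem ([11], Thm. 13.5) says the following: if a primitive group of degree $N$ has a subgroup that is transitive on a set $S$ and fixes all other points, with $1<|S|<N/2$, then the group contains $A_N$. Here $|S|=N/(g+1)\ge 2$. So it is enough to show that $G$ is primitive.

Suppose $G$ preserves a partition of $W$ into $n>1$ blocks of size greater than 1. Some block contains two points of $S$. Otherwise, the block of a point $P\in S$ would contain a point fixed by $J$, and then $J$ would fix $P$. Since $\operatorname{Gal}(F)$ is doubly transitive on $S$, all of $S$ lies in one block $\Sigma$.

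This block is stable under $\operatorname{Gal}(F)$. By (7), $|\Sigma|=m(g-1+jg)$ for some $j\ge0$, so
$$n(g-1+jg)=g^2-1.$$
Hence $n\equiv1\pmod g$ and $n\le g+1$. Therefore $n=g+1$ and $\Sigma=S$.

The union of the blocks meeting $T$ is stable under $\operatorname{Gal}(F)$ and disjoint from $S$. By (7) its cardinality is divisible by $gm$. Each block has $m(g-1)$ points, so all $g$ blocks other than $S$ meet $T$. It follows that $\operatorname{Gal}(F_0)$ permutes these $g$ blocks transitively.

On the other hand, the inertia subgroup of $\operatorname{Gal}(F_0)$ fixes $T$ pointwise, so it preserves every block. It is transitive on $B_{1,g-1}$, by Theorem 4(c), because $g-1$ is prime to $m$. So $B_{1,g-1}$ lies in a single block other than $S$. That block is then stable under $\operatorname{Gal}(F_0)$, a contradiction. ∎

**Lemma 7.** *If $g=3$ and $p=2$, then $G\subseteq A_{24}$.*

*Proof.* Let $\mathbb P^{14}$ be the space of plane quartics. The generic fiber of its rational map to $M_3$ is a torsor under $\mathrm{PGL}_3$, hence geometrically integral. So $G$ is also the Galois group of the 24 flexes over $k(\mathbb P^{14})$. By purity of the branch locus and the simple connectedness of $\mathbb P^{14}$, it suffices to show that the sign character is unramified along every prime divisor $D$.

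Let $R$ be the completed strict henselization of $\mathbb P^{14}$ at the generic point of $D$, and $F$ its fraction field. Then $\operatorname{Gal}(F)$ acts trivially on the residue field of $\overline F$. We show that it permutes evenly the flexes specializing to any given point of the special fiber.

The special fiber is singular only when $D$ is the discriminant. It then has a single node, and neither branch has a flex there. The universal quartic is regular, so the node has an equation $uv=t$ with $t$ a uniformizer. Lines cut each branch with multiplicities $0,1,2$, and the two branches have distinct tangents. So $\tau_0,\tau_1,\tau_2$ are units. By Lemma 2 with $h=0$, the flexes specializing to the node form two triples, each permuted cyclically. These permutations are even.

Near a smooth point, write the special fiber as $y=\sum r_nx^n$ in affine coordinates. Up to a unit, the Wronskian is
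$$D^{(2)}y=r_2+r_3x+r_6x^4+\cdots .$$
The pairs consisting of a quartic and a smooth point with $r_2=r_3=0$ form an irreducible variety of dimension 13, open in a $\mathbb P^{10}$-bundle over the flag variety. The example $y(1+x^2)=x^4$ shows that $r_6$ does not vanish identically on it. So the quartics with a smooth point where the Wronskian has order greater than 4 form a set of dimension at most 12. Since $\dim D=13$, the only multiplicities that occur are 1 and 4. A flex specializing to a simple zero is fixed.

Let $P_0,\dots,P_3$ be the flexes specializing to a zero of multiplicity 4. Choose affine coordinates over $k$ such that $x$ is étale there. Expand $D^{(2)}y$ in powers of $\epsilon:=x-x(P_0)$. The coefficient of $\epsilon^j$ is $\binom{j+2}2D^{(j+2)}y(P_0)$, which vanishes for $j=2,3$. Thus
$$D^{(2)}y=A\epsilon+B\epsilon^4+\cdots,$$
where all coefficients are integral, $B$ is a unit, and $A$ is a non-zero non-unit. The ratios of the three non-zero small roots therefore reduce to the cube roots of unity. So the reduction of
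$$\frac{x(P)-x(P_0)}{x(P_1)-x(P_0)}$$
identifies the four flexes $P$ with $\mathbb F_4$. Replacing $P_0,P_1$ by another pair changes this identification by an affine map of $\mathbb F_4$. Since $\operatorname{Gal}(F)$ preserves reductions, it acts through the affine group of $\mathbb F_4$, which is $A_4$. ∎

**Theorem 8.** *Let $g\ge3$. The Galois group $G$ of the Weierstrass points of the generic curve of genus $g$ over $k$ is the symmetric group on $(g^3-g)/q$ letters, unless $g=3$ and $p=2$. In that case it is $A_{24}$.*

*Proof.* By Lemmas 6 and 7, we need only find an odd permutation in $G$ when $(g,p)\ne(3,2)$. If $p\ne2$, the group $J$ in the proof of Lemma 6 contains one, by Lemma 3(b).

Let $p=2$, so that $m$ is odd. Choose $h\in\{1,2\}$ with $(-1)^hm\equiv3\pmod4$. If $h=2$, then $m\ge3$ and $g\ge6$, so Theorem 4 applies in either case. The Galois group of $\Omega(\xi)((t))$ fixes $T$ pointwise. By (2), it acts on each $B_{i,l}$ through a cyclic group of odd order. By Lemma 3(c), one of its elements is odd on $S$. That element is odd on $W$. ∎

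For $p=0$ this is the theorem of [4], which we have not used; the case of quartics goes back to [7]. For $g=3$ the group is $A_{24}$ if $p=2$, $S_8$ if $p=3$, and $S_{24}$ otherwise. It was suspected in [9] that 3 is the only exceptional characteristic.

**Corollary 9.** *The differences of the Weierstrass points of the generic curve generate a free abelian subgroup of rank $N-1$ of its Jacobian.*

*Proof.* The rational divisors of degree zero supported on $W$ form an irreducible representation of $A_N$. So it suffices to find one difference of infinite order.

Take $h=1$ and distinct points $P,P'\in S$, with limits $z,z'\in\mathbb P^1$. Suppose $P-P'$ has finite order $\nu$. The relative $\operatorname{Pic}^0$ of a stable curve is separated, so $\nu(z-z')$ is principal on $X_0$. This means that $\big((z-a_i)/(z'-a_i)\big)^\nu$ is independent of $i$. Then the map (4) identifies $z^q$ and $z'^q$, so $z^q\in\Omega$. But $\Psi$ has no root in $\Omega$. ∎

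The case $p=0$ of this corollary, and the reduction to a single difference, are due to Girard, Kohel and Ritzenthaler [6].

**Corollary 10.** *Let $p>0$ and $(g,p)\ne(3,2)$. As $r\to\infty$, the proportion of curves of genus $g$ over $\mathbb F_{p^r}$ having a rational Weierstrass point tends to*
$$1-\sum_{j=0}^N\frac{(-1)^j}{j!}.$$

*Proof.* Over a dense open subset of $M_{g,\mathbb F_p}$, the Weierstrass scheme maps by a universal homeomorphism onto a finite étale cover of degree $N$. The curves outside this open subset do not affect the limit. By Theorem 8 the geometric monodromy group of the cover is $S_N$, and hence so is the arithmetic one. By the Chebotarev theorem for varieties over finite fields ([8], §9.7), the Frobenius classes become equidistributed in $S_N$. The stated number is the proportion of permutations with a fixed point. ∎

**Acknowledgements.** The closest earlier results are those of [4] and [9]. For fixed $g$, reducing the theorem of [4] modulo $p$ gives Theorems 5 and 8 outside an unspecified finite set of primes. The idea of producing monodromy by fixing a reducible curve and varying its limit canonical system is from [4]. The dependence of that system on the smoothing, for two components meeting at several points, was determined by Esteves and Medeiros [5]. Lemma 2 adapts to all characteristics the analysis of Weierstrass points near a node in Diaz [3] and Cukierman [1]. The use of incidence varieties to obtain double transitivity and transpositions follows Harris [7].
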